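\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbf R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Wave packets and limit bicharacteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P$ be a classical pseudodifferential operator on a smooth
$n$-dimensional manifold $X$, with symbol $p_m+p_{m-1}+\dots$ and
principal symbol $p=p_m$. One calls $P$ solvable at a compact subset of
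$X$ if, subject to finitely many linear conditions on
$f\in C^\infty(X)$, some distribution $u$ satisfies
\begin{equation}
Pu=f
\end{equation}
near that set. This paper is about an obstruction to the microlocal
version of this property, which is recalled in
Definition~\ref{microsolv}.

For operators of principal type, local solvability is decided by
condition $(\Psi)$ on $p$. The necessity is due to Moyer and H\"ormander
\cite[Section~26.4]{Ho}, and the sufficiency to Dencker \cite{De1}. A
real $p$ always satisfies $(\Psi)$, but where $p=dp=0$ the subprincipal
symbol can prevent solvability. Mendoza and Uhlmann \cite{MU} showed
this for $p=\xi_1\xi_2$, and Mendoza \cite{Me} for symbols with a
transversally nondegenerate, indefinite Hessian at an involutive
manifold. Dencker \cite[Theorem~2.9]{De2} found a general theorem behind
these results. It gives nonsolvability at a limit of bicharacteristics
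along which the imaginary part of the subprincipal symbol changes sign
strongly enough, under a curvature bound in Lagrangean directions. His
proof, extended to complex symbols in \cite{De3}, constructs a normal
form in shrinking neighborhoods of the bicharacteristics, using Fourier
integral operators, the Malgrange preparation theorem and the classes
$S^m_{1-\varepsilon,\varepsilon}$. Eikonal and transport equations are
then solved on several related scales.

We give a shorter proof, which needs none of these tools and no eikonal
equation. The curvature bound is used once, to show that the linearized
Hamilton flow is bounded by a power of $1/\kappa$, where $\kappa$ is the
minimum of $|H_p|$ on the bicharacteristic. We then move a Gaussian wave
packet along the bicharacteristic and integrate it in time. Every
constant in this construction is bounded by some power of $1/\kappa$.
The exponents need not be computed, because the frequency is chosen
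last. The argument does not use smooth convergence of the
bicharacteristics, and it gives the more general Theorem~\ref{genthm}.

The propagation of wave packets, with errors controlled by the
linearized flow, is due to Hagedorn \cite{Ha} and to Combescure and
Robert \cite{CR1}. Integrating a packet in time, and estimating the
result by a Gaussian integral, is a known way to make quasimodes; see
Paul and Uribe \cite{PU} and Eswarathasan and Nonnenmacher \cite{EN}.
The closest in method is the work of Arnaiz \cite{Ar} on non-selfadjoint
semiclassical operators. From \cite{De2} we keep the use of
H\"ormander's a priori estimate, the choice of a power of $1/\kappa$ as
frequency, and the idea of starting where the integral of the
subprincipal symbol is extremal.

\section{Statement of results}

Operators will be properly supported and act on half densities. We
assume that $p$ is real. The subprincipal symbol
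\begin{equation}\label{sub}
p_s=p_{m-1}-\frac1{2i}\sum_k\partial_{x_k}\partial_{\xi_k}p
\end{equation}
is then invariantly defined \cite[Section~18.1]{Ho}, and the adjoint
$P^*$ has principal symbol $p$ and subprincipal symbol $\ol{p_s}$. An
operator on functions is covered by choosing a positive density. This
affects $p_s$ only by $O(|H_p|)$, which is immaterial in \eqref{cond2}
below.

Fix a Riemannian metric on $X$, and one on $T^*X\setminus0$ which is
invariant under dilation of the fibers. Put $\Sigma=p^{-1}(0)$ and
$\Sigma_2=\{p=dp=0\}$. Let $\Gamma_j\subset\Sigma\setminus\Sigma_2$ be
bicharacteristic intervals, that is, compact pieces of integral curves
of the unit vector field
\[
V=H_p/|H_p|,
\]
with the arc length $s$ as parameter. In \cite{De2} they are taken in
$S^*X$; we only ask that they meet $S^*X$. A curve
$\Gamma\subset\Sigma_2\cap S^*X$, which may reduce to a point, is a
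\emph{limit bicharacteristic} of $\{\Gamma_j\}$ if, along a subsequence,
the lengths satisfy
\begin{equation}\label{length}
|\Gamma_j|\le C
\end{equation}
and the projections of $\Gamma_j$ to $S^*X$, suitably parametrized on
uniformly bounded intervals, tend to $\Gamma$ in $C^\infty$. This
subsequence stays in a compact subset of $T^*X\setminus0$, and along it
\[
\kappa_j=\min_{\Gamma_j}|H_p|\to0.
\]

\begin{defn}
A section of Lagrangean spaces $L_j(w)\subset T_w\Sigma$,
$w\in\Gamma_j$, is \emph{grazing} if the linearization of $H_p$ is
tangent to it, in other words if it is invariant under the linearized
Hamilton flow.
\end{defn}

Note that $H_p\in L_j$, since $H_p$ is symplectically orthogonal to
$T\Sigma$. The first hypothesis is that there are grazing sections $L_j$
with
\begin{equation}\label{cond0}
|\nabla_ZV|\le C|Z|,\qquad Z\in L_j(w),\quad w\in\Gamma_j,
\end{equation}
uniformly in $j$. Here $\nabla$ is the Levi-Civita connection; as
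$|V|=1$, one may equally well differentiate in coordinates. The second
hypothesis is that there are interior points $w_j\in\Gamma_j$ with
\begin{equation}\label{cond2}
\frac1{|\log\kappa_j|}\,\min_{w\in\partial\Gamma_j}
\int_{w_j}^{w}\frac{\im p_s}{|H_p|}\,ds\to\infty,\qquad j\to\infty.
\end{equation}
The integrals are oriented, so this forces $\im p_s$ to pass from
negative to positive values.

\begin{defn}\label{microsolv}
The operator $P$ is \emph{microlocally solvable} at the compact set
$K\subset S^*X$ if, for some integer $N$, each $f\in H^{loc}_{(N)}(X)$
admits $u\in\mathcal D'(X)$ with $\wf(Pu-f)\cap K=\emptyset$.
\end{defn}

\begin{thm}[Dencker]\label{mainthm}
Suppose that $P\in\Psi^m_{cl}(X)$ has real principal symbol and that the
bicharacteristic intervals $\Gamma_j$ satisfy \eqref{cond0} and
\eqref{cond2}. If\/ $\Gamma$ is a limit bicharacteristic of
$\{\Gamma_j\}$, then $P$ is not microlocally solvable at $\Gamma$.
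\end{thm}

We deduce this from a statement in which no Lagrangean spaces occur.

\begin{thm}\label{genthm}
Let $P\in\Psi^1_{cl}(X)$ have real principal symbol $p$, and let
$K\subset S^*X$ and $\Omega\subset T^*X\setminus0$ be compact. Let
$\gamma_j:I_j\to\Omega\cap\Sigma$ be integral curves of $H_p$ on compact
intervals, such that every conic neighborhood of $K$ contains $\gamma_j$
for large $j$. Suppose that there are $\mu_j\ge2$ and $t_j\in I_j$ with
\begin{gather}
|I_j|\le\mu_j,\qquad
\mn{d\exp((t-t')H_p)(\gamma_j(t'))}\le\mu_j\quad(t,t'\in I_j),
\label{flow}\\
\frac1{\log\mu_j}\,\min_{t\in\partial I_j}
\int_{t_j}^t\im p_s(\gamma_j(t'))\,dt'\to\infty.\label{damp}
\end{gather}
Then $P$ is not microlocally solvable at $K$.
\end{thm}

Apart from the classical calculus we quote two results. One is the exact
Egorov theorem for quadratic Hamiltonians, stated in \eqref{egorov}. The
other is the usual functional analytic consequence of solvability, in
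which $\mn{\cdot}_{(s)}$ denotes the Sobolev norm.

\begin{rem}\label{solvrem}
Let $P$ be microlocally solvable at $K\subset S^*X_0$, where
$X_0\Subset X$ is open. By \cite[Lemma~26.4.5]{Ho} there are integers
$N,\nu\ge0$ and a pseudodifferential operator $A$ with
$\wf(A)\cap K=\emptyset$ such that
\begin{equation}\label{solvest}
\mn u_{(-N)}\le C\big(\mn{P^*u}_{(\nu)}+\mn u_{(-N-n)}
+\mn{Au}_{(\nu)}\big),\qquad u\in C_0^\infty(X_0).
\end{equation}
After increasing $\nu$ we may take $A\in\Psi^0_{cl}$, since $A=AA'$
modulo smoothing operators for a cutoff $A'\in\Psi^0_{cl}$ with
$\wf(A')\cap K=\emptyset$.
\end{rem}

Section~\ref{lin} derives \eqref{flow} from \eqref{cond0}. In
Section~\ref{coord} we choose coordinates that follow the
bicharacteristic, and in Section~\ref{transp} we propagate a wave packet
in them. Its time integral is shown to violate \eqref{solvest} in
Section~\ref{pfsect}.

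\section{Examples}

In both examples $X=\br^3$, the symbol $p$ is given near $\xi=(0,0,1)$,
and $\Gamma=\{(x_1,0,0;0,0,1):|x_1|\le1\}$. We assume that $\im p_s$ has
opposite signs at the ends of $\Gamma$, and orient $\Gamma$ from the
negative end to the positive one. The examples are not used in the
proofs.

\begin{exe}
Let $p=\xi_1\xi_2/\xi_3$, as in \cite{MU}. The $x_1$ lines with
$\xi_1=0$ and $\xi_2/\xi_3=\pm\kappa$ are bicharacteristics of speed
comparable to $\kappa$. They tend to $\Gamma$ as $\kappa\to0$, and one
of the signs gives the right orientation. Since $V$ is independent of
$x$, condition \eqref{cond0} holds with $L=\{d\xi=0\}$. The integrals in
\eqref{cond2}, started at the minimum of a primitive, are at least
$c/\kappa$. Hence $P$ is not microlocally solvable at $\Gamma$.
\end{exe}

\begin{exe}
Let $p=(\xi_2^2+x_2^2\xi_3^2-\xi_1^2)/\xi_3$. The flow preserves $\xi_1$
and $\xi_3$ and rotates $(x_2,\xi_2/\xi_3)$ with angular speed $2$,
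while $x_1$ and $x_3$ are obtained by integration. So its differential
is $O(1+|t|)$. For $\xi_3=1$ and $\xi_1=\pm\kappa$ we get
bicharacteristics which spiral along $\Gamma$ at distance $O(\kappa)$,
with $\dot x_1=\mp2\kappa$. They do not converge in $C^\infty$, so
Theorem~\ref{mainthm} does not apply to them, but Theorem~\ref{genthm}
does, with $\mu=C/\kappa$.
\end{exe}

\section{The linearized flow}\label{lin}

From now on we usually omit the index $j$. The letters $C$ and $c$
denote positive constants which may change from line to line. They never
depend on $j$, on the time $t$, or on the frequency $\lambda$ introduced
later.

\begin{prop}\label{linprop}
Let $m=1$ and $\kappa_j\le1$, and assume \eqref{length} and
\eqref{cond0}. If\/ $\Gamma_j$ is parametrized as an integral curve of
$H_p$, then \eqref{flow} holds with $\mu_j=C\kappa_j^{-5}$.
\end{prop}

\begin{proof}
We have $\int_I|H_p|\,dt\le C$, so $|I|\le C/\kappa$. The linearized
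flow is given by the equation $\nabla_tZ=\nabla_ZH_p$. Take a basis of
solutions $Z_1,\dots,Z_{2n}$ such that $Z_1=H_p$ and $Z_1,\dots,Z_n$
span $L$, and apply the Gram--Schmidt process for each $t$. In the
resulting orthonormal frame the equation reads $\dot z=E(t)z$, where $E$
is upper triangular and
\[
\w{Ez,z}=\tfrac12\tfrac d{dt}|Z|^2=\w{\nabla_ZH_p,Z}=O(|z|^2).
\]
Thus the symmetric part of $E$ is bounded, and hence so is $E$.

We estimate the propagators of the diagonal blocks of sizes $1$, $n-1$
and $n$. They will be combined by Duhamel's formula: a bounded block
triangular system on $I$, whose two diagonal blocks have propagators
bounded by $M_1,M_2\ge1$, has propagator $O(M_1M_2/\kappa)$.

The first block has the solution $|H_p|$, so its propagator is
$O(1/\kappa)$. For $Z\in L$ orthogonal to $V$, condition \eqref{cond0}
gives
\[
\w{\nabla_ZH_p,Z}=|H_p|\w{\nabla_ZV,Z}=O(|H_p|\,|Z|^2).
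\]
Since $\int_I|H_p|\,dt\le C$, the second block has a bounded propagator,
in both time directions, by Gronwall's lemma. Therefore the flow on $L$
is $O(\kappa^{-2})$. The third block describes the flow on $T(T^*X)/L$.
The symplectic form is preserved by the flow and identifies this
quotient with the dual of $L$, with uniformly equivalent norms. So the
third propagator is the transpose of the backward flow on $L$, and is
also $O(\kappa^{-2})$. The whole flow is then $O(\kappa^{-5})$.
\end{proof}

\section{The moving coordinates}\label{coord}

We now assume the hypotheses of Theorem~\ref{genthm} and take $j$ large.
A quantity is called \emph{moderate} if it is bounded by $C\mu^C$.

Let $\pi$ be the projection to $X$, and let $e_1(t)$ be the unit vector
at $\pi\gamma(t)$ dual to the covector $\gamma(t)/|\gamma(t)|$. Complete
it to an orthonormal frame at one time, and solve
$\nabla_te_k=-\w{e_k,\nabla_te_1}e_1$ for $k\ge2$. This gives an
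orthonormal frame along $\pi\gamma$ with bounded covariant derivative.
Put
\[
\psi_t(x)=\exp_{\pi\gamma(t)}\Big(|\gamma(t)|^{-1}\sum_kx_ke_k(t)\Big),
\qquad x\in\br^n,\quad|x|<\delta.
\]
As $\Omega$ is compact, for a small fixed $\delta$ these are coordinate
systems with ranges in a fixed open set $X_0\Subset X$ containing
$\pi K$. The maps $\psi_t$, their inverses and the vector fields
$Y_t=(\psi_t')^{-1}\partial_t\psi_t$ are uniformly bounded in
$C^\infty$ in the space variables. The canonical transformation $\chi_t$
induced by $\psi_t$ satisfies
\[
\chi_t(z_0)=\gamma(t),\qquad z_0=(0,\xi_0),\quad\xi_0=(1,0,\dots,0).
\]

By the chain rule, $\chi_t(z(t))$ is an integral curve of $H_p$
precisely when $z(t)$ solves Hamilton's equations for
\begin{equation}\label{qdef}
q_t(x,\xi)=p(\chi_t(x,\xi))-\w{Y_t(x),\xi}.
\end{equation}
The constant $z_0$ is such a solution. Using also Euler's identity, we
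get
\begin{equation}\label{double}
dq_t(z_0)=0,\qquad q_t(z_0)=0.
\end{equation}
Let $h_t$ be the quadratic term in the Taylor expansion of $q_t$ at
$z_0$. Its Hamilton flow $S(t,t')$ is the linearized flow along $\gamma$
in the new coordinates, so
\begin{equation}\label{Sbound}
\mn{S(t,t')}\le C\mu,\qquad t,t'\in I.
\end{equation}

Next we choose the starting point. The curve $\gamma$ may nearly return
to itself, and wave packets from different times could then cancel. We
prevent this by making a small concave perturbation of the integral in
\eqref{damp} before minimizing it. Let $d$ be the distance in
$T^*X\setminus0$, and put
\[
\beta(t)=\im p_s(\gamma(t)),\qquad
\Lambda=\min_{t\in\partial I}\int_{t_j}^t\beta\,dt'-1.
\]
Then $\Lambda/\log\mu\to\infty$ by \eqref{damp}.

\begin{prop}\label{intprop}
After a translation of $t$ there is an interval $J=[t_-,t_+]$, with
$[-1,1]\subset J\subset I$, such that $B(t)=\int_0^t\beta\,dt'$
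satisfies
\begin{equation}\label{Bbound}
B\ge-1\ \text{ on }J,\qquad B(t_\pm)\ge\Lambda-1,
\end{equation}
and such that
\begin{equation}\label{noreturn}
|\tau|\le C\mu^4\,d(\gamma(\tau),\gamma(0)),\qquad\tau\in J.
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be the function $\int_{t_j}^t\beta\,dt'-(t-t_j)^2/\mu^2$ minus
its minimum on $I$, and translate so that $F(0)=0$. Since $F\ge\Lambda$
on $\partial I$, there are points $t_-<0<t_+$ nearest to $0$ where
$F=\Lambda$. Then $0\le F\le\Lambda$ and $|F-B|\le1$ on $J$, which gives
\eqref{Bbound}. As $\beta$ is bounded and $\Lambda\to\infty$, we have
$|t_\pm|\ge1$.

Let $0<\tau\le t_+$. The difference $F(t+\tau)-F(t)$ is $\le0$ at
$t=t_-$ and $\ge0$ at $t=0$. Hence its derivative
$\beta(t+\tau)-\beta(t)-2\tau/\mu^2$ is $\ge0$ at some $t_*\in[t_-,0]$.
If $t_-\le\tau<0$, the difference is $\ge0$ at $0$ and $\le0$ at $t_+$,
so the derivative is $\le0$ at some $t_*\in[0,t_+]$. In both cases
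\begin{equation}\label{sep}
2|\tau|/\mu^2\le|\beta(t_*+\tau)-\beta(t_*)|
\le C\,d(\gamma(t_*+\tau),\gamma(t_*)).
\end{equation}

Put $d_0=d(\gamma(\tau),\gamma(0))$. Since $|\tau|\le\mu$, it suffices
to prove \eqref{noreturn} when $d_0\le c\mu^{-3}$ with $c$ small.
Consider $z(t)=\chi_t^{-1}(\gamma(t+\tau))-z_0$ as $t$ goes from $0$ to
$t_*$. As long as $z$ is small we have $\dot z=H_{h_t}(z)+O(|z|^2)$, so
\eqref{Sbound} and Duhamel's formula give
\[
|z(t)|\le C\mu d_0+C\mu^2\max_{t'\text{ between $0$ and $t$}}|z(t')|^2.
\]
For small $c$ it follows by continuity that $|z(t)|\le2C\mu d_0$ up to
$t=t_*$. Now \eqref{sep} yields $|\tau|\le C\mu^3d_0$.
\end{proof}

\section{The transport equations}\label{transp}

Fix a real $\theta\in C_0^\infty(\{|x|<\delta\})$ equal to $1$ for
$|x|\le\delta/2$. For $\lambda\ge2$ and $f\in\cS=\cS(\br^n)$ we define
the wave packet $W_tf$ at $\gamma(t)$ by
\[
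Tf(x)=\lambda^{n/4}e^{i\lambda x_1}f(\lambda^{1/2}x),\qquad
W_tf=\psi_{t*}(\theta\,Tf)\in C_0^\infty(X_0).
\]
Both $T$ and the push-forward $\psi_{t*}$ of half densities preserve the
$L^2$ norm. We write $|f|_\cS$ for a continuous seminorm on $\cS$ which,
like $C$, may change from line to line but does not depend on $j$, $t$
or $\lambda$. The action of an operator on a packet is given by Taylor's
formula.

\begin{lem}\label{explem}
Let $A\in\Psi^m_{cl}(X)$ have the symbol $a_m+a_{m-1}+\dots$ in the
coordinates $\psi_t$, and let $A_k(t)$ be the differential operator with
symbol
\[
\sum_{2l+|\alpha|=k}\partial^\alpha a_{m-l}(z_0)\,
(y,\eta)^\alpha/\alpha!.
\]
Then for all real $s$ and integers $M\ge0$
\begin{gather}
\mn{W_tf}_{(s)}\le\lambda^s|f|_\cS,\label{Wbound}\\
\Big\Vert AW_tf-\sum_{k<M}\lambda^{m-k/2}W_tA_k(t)f\Big\Vert_{(s)}
\le\lambda^{s+m-M/2}|f|_\cS.\label{expansion}
\end{gather}
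This is uniform for $A$ in a bounded family.
\end{lem}

\begin{proof}
First let $a$ be a classical symbol of order $m$ on $\br^n$, with
estimates uniform in $x$. Then $a(x,D)T=Ta^\lambda(y,D)$, where
\[
a^\lambda(y,\eta)=a(\lambda^{-1/2}y,\lambda\xi_0+\lambda^{1/2}\eta).
\]
Write $a^\lambda(y,D)=\sum_{k<M}\lambda^{m-k/2}A_k
+\lambda^{m-M/2}r(y,D)$. We claim that
\[
|\partial^\alpha r(y,\eta)|\le C_\alpha\w y^M\w\eta^{C_\alpha}
\qquad\text{for all }\alpha.
\]
For $|\eta|\le\lambda^{1/2}/2$ this is Taylor's formula for the terms
$\lambda^{m-l}a_{m-l}(z_0+\lambda^{-1/2}(y,\eta))$ with $2l<M$, the rest
of $a^\lambda$ being $O(\lambda^{m-M/2})$ with all its derivatives. For
$|\eta|\ge\lambda^{1/2}/2$ it holds because every power of $\lambda$ is
bounded by a power of $\w\eta$. Integration by parts in $\eta$ now shows
that $r(y,D)$ is continuous on $\cS$, uniformly in $\lambda$. The case
$a=\w\xi^s$, $M=0$ gives $\mn{Tf}_{(s)}\le\lambda^s|f|_\cS$, and hence
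\eqref{Wbound}.

Now take $a(x,D)=\theta\psi_t^*A\psi_{t*}\theta$. Then
\[
AW_tf-W_ta^\lambda(y,D)f=(1-\theta^2\circ\psi_t^{-1})
A\psi_{t*}(\theta\,Tf),
\]
and \eqref{expansion} follows if the right side is
$O(\lambda^{-k}|f|_\cS)$ in $H_{(s)}$ for every $k$. Let
$\theta_0\in C_0^\infty(\{|x|<\delta/4\})$ equal $1$ near $0$. The part
$(1-\theta_0)Tf$ has such a bound in every Sobolev space, since
$f\in\cS$. The part $\theta_0Tf$ has it in $H_{(-k)}$, and the operator
acting on this part is uniformly smoothing, since the supports of
$\theta_0$ and $1-\theta^2$ are disjoint.
\end{proof}

For fixed $f$ we have $D_tW_tf=i\mathcal L_tW_tf$, where $\mathcal L_t$
is the Lie derivative along $\psi_{t*}Y_t$, cut off outside
$\psi_t(\operatorname{supp}\theta)$. In the coordinates $\psi_t$,
\[
i\mathcal L_t=-\w{Y_t,D_x}+\tfrac i2\operatorname{div}Y_t
\]
near $0$, and its subprincipal symbol is zero. So $A=P^*+i\mathcal L_t$
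has principal symbol $q_t$ and subprincipal symbol
$\ol{p_s}\circ\chi_t$ near $z_0$. By \eqref{double} and \eqref{sub},
\[
A_0(t)=A_1(t)=0,\qquad A_2(t)=h_t^w+\ol{p_s}(\gamma(t)),
\]
where $h_t^w$ is the Weyl quantization of $h_t$. We remove the scalar
term by looking for an approximate solution of $(D_t+P^*)v=0$ of the
form
\begin{equation}\label{vdef}
v(t)=b(t)W_tf(t),\qquad
b(t)=\exp\Big(-i\int_0^t\ol{p_s}(\gamma(t'))\,dt'\Big),\qquad t\in J.
\end{equation}
Here $|b|=e^{-B}\le e$ by \eqref{Bbound}. With $Q_l=A_{l+2}$,
Lemma~\ref{explem} gives
\begin{equation}\label{reduced}
(D_t+P^*)v=bW_t\Big(D_t+h_t^w+\sum_{0<l<M}\lambda^{-l/2}Q_l(t)\Big)f(t)
+O(\lambda^{s-M/2}|f(t)|_\cS)
\end{equation}
in $H_{(s)}$, for any $M\ge1$.

Since $h_t$ is a smooth family of real quadratic forms, there are
unitary operators $U(t,t')$ on $L^2(\br^n)$, acting on $\cS$ with smooth
dependence on $(t,t')$, such that $(D_t+h_t^w)U(t,t')=0$,
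$U(t',t')=1$ and
\begin{equation}\label{egorov}
\ell(y,D)\,U(t,t')=U(t,t')\,(\ell\circ S(t,t'))(y,D)
\end{equation}
for every linear form $\ell$. These are the metaplectic operators of
$S(t,t')$; see \cite[Chapter~4]{Fo} or \cite[Sections~3--5]{CR2}.
Applying \eqref{egorov} $k$ times and using \eqref{Sbound}, we see that
$U(t,t')$ is bounded by $C_k\mu^k$ in the norm
$\sum_{|\alpha|+|\alpha'|\le k}\mn{y^\alpha D^{\alpha'}f}_{(0)}$. These
norms define the topology of $\cS$.

Let $\varphi(y)=\pi^{-n/4}e^{-|y|^2/2}$, and put
$f=\sum_{k<M}\lambda^{-k/2}f_k$ with
\[
f_0(t)=U(t,0)\varphi,\qquad
f_k(t)=-i\int_0^tU(t,t')\sum_{l=1}^kQ_l(t')f_{k-l}(t')\,dt'.
\]
These functions solve the transport equations
\[
(D_t+h_t^w)f_k+\sum_{l=1}^kQ_lf_{k-l}=0,
\]
so only powers $\lambda^{-k/2}$ with $k\ge M$ remain in \eqref{reduced}.
The $Q_l$ are uniformly continuous on $\cS$ and $|J|\le\mu$. By
induction, every seminorm of every $f_k(t)$ is therefore moderate. With
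\eqref{Wbound} we have proved the following.

\begin{prop}\label{transprop}
For each $M\ge1$ there is $f\in C^\infty(J,\cS)$, with $f(0)=\varphi$
and all seminorms of $f(t)$ moderate, such that \eqref{vdef} satisfies
\[
\mn{v(t)}_{(s)}\le C\mu^C\lambda^se^{-B(t)},\qquad
\mn{(D_t+P^*)v(t)}_{(s)}\le C\mu^C\lambda^{s-M/2}
\]
for $t\in J$ and $\lambda\ge2$. The constant $C$ depends on $M$ and $s$.
\end{prop}

\section{The proof of Theorem \ref{mainthm}}\label{pfsect}

Fix $M\ge1$, take $v$ from Proposition~\ref{transprop}, and put
\begin{equation}\label{udef}
u=\int_Jv(t)\,dt\in C_0^\infty(X_0).
\end{equation}
We first show that $u$ is not too small. The $L^2$ scalar product and
norm are written $(\cdot,\cdot)$ and $\mn\cdot$.

\begin{lem}\label{lowlem}
There are $c,C>0$ such that $\re(u,v(0))\ge c\lambda^{-1/2}$ when
$\lambda\ge C\mu^C$.
\end{lem}

\begin{proof}
Put $\Phi(r)=(v(\lambda^{-1/2}r),v(0))$, so that
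\[
\lambda^{1/2}(u,v(0))=\int_{\lambda^{1/2}J}\Phi(r)\,dr.
\]

We begin with large $r$. Let $G\in\Psi^1_{cl}(X)$ be symmetric with
principal symbol $g$, and put $G_t=G-\lambda g(\gamma(t))$. By
Lemma~\ref{explem}, $G_tv(t)$ is $\lambda^{1/2}$ times a packet at
$\gamma(t)$ with moderate seminorms, plus an error which is
$O(\mu^C\lambda^s)$ in $H_{(s)}$, $s=0,1$. Applying the lemma once more,
we get $\mn{G_t^kv(t)}\le C\mu^C\lambda^{k/2}$ for $k=0,1,2$. Since
$G_0-G_t$ is a scalar,
\begin{multline*}
\lambda^2\big(g(\gamma(t))-g(\gamma(0))\big)^2(v(t),v(0))\\
=(G_t^2v(t),v(0))-2(G_tv(t),G_0v(0))+(v(t),G_0^2v(0))=O(\mu^C\lambda).
\end{multline*}
We use this for $g=|\xi|$ and for $|\xi|$ times each component of an
embedding of $S^*X$ in a Euclidean space. These finitely many functions
embed $T^*X\setminus0$, and $\Omega$ is compact. So one of them has
$|g(\gamma(t))-g(\gamma(0))|\ge c\,d(\gamma(t),\gamma(0))$, and
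\eqref{noreturn} gives
\begin{equation}\label{far}
|\Phi(r)|\le C\mu^Cr^{-2}.
\end{equation}

Let $\ell$ be the differential of $p\circ\chi_0$ at $z_0$. It is a real
linear form of bounded norm, so
$\int_{-1}^1e^{-r^2|\ell|^2/4}\,dr\ge3c_0$ for a fixed $c_0>0$. By
\eqref{far} we can choose a moderate $R\ge1$ so that the integral of
$|\Phi|$ over $|r|>R$ is at most $c_0$.

Now let $\lambda\ge R^2$ and $|r|\le R$, so that
$t=\lambda^{-1/2}r\in[-1,1]\subset J$. The function
$\varphi_r=e^{-ir\ell(y,D)}\varphi$ is a translated and modulated
Gaussian. Its seminorms are $O(R^C)$, hence moderate, and
$(\varphi_r,\varphi)=e^{-r^2|\ell|^2/4}$. We compare $v(t)$ with
$\tilde v(t)=W_0\varphi_{\lambda^{1/2}t}$, for which
\[
\tilde v(0)=v(0),\qquad D_t\tilde v=-\lambda^{1/2}W_0\ell(y,D)\varphi_r.
\]
As $p(\gamma(0))=0$, the first two terms of \eqref{expansion} for
$A=P^*$ show that $\mn{(D_t+P^*)\tilde v}$ is moderate. The same holds
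for $v$. Because $P-P^*$ has order $0$ and the supports lie in $X_0$, it
follows that
\[
\Big|\frac d{dt}\mn{v-\tilde v}^2\Big|
\le C\mn{v-\tilde v}^2+C\mu^C\mn{v-\tilde v}.
\]
Thus $\mn{v(t)-\tilde v(t)}\le C\mu^C|t|\le C\mu^CR\lambda^{-1/2}$. Also
$(W_0\varphi_r,W_0\varphi)=(\varphi_r,\varphi)+O(\lambda^{-1})$, so
\[
\Phi(r)=e^{-r^2|\ell|^2/4}+O(\mu^C\lambda^{-1/2}),\qquad|r|\le R.
\]
Altogether
$\lambda^{1/2}\re(u,v(0))\ge3c_0-c_0-C\mu^C\lambda^{-1/2}$, which proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genthm}]
Suppose that $P$ is microlocally solvable at $K$, and take $N$, $\nu$
and $A$ from Remark~\ref{solvrem}. Define $u$ by \eqref{udef} with
$M=2(N+\nu+1)$. We have
\[
P^*u=\int_J(D_t+P^*)v\,dt+i\big(v(t_+)-v(t_-)\big),
\]
so Proposition~\ref{transprop} and \eqref{Bbound} give
\[
\mn{P^*u}_{(\nu)}\le C\mu^C(\lambda^{-N-1}+\lambda^\nu e^{-\Lambda}),
\qquad\mn u_{(-N-n)}\le C\mu^C\lambda^{-N-1}.
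\]
For large $j$ the curve $\gamma$ does not meet $\wf(A)$. Then all the
$A_k(t)$ in Lemma~\ref{explem} vanish, and
$\mn{Au}_{(\nu)}\le C\mu^C\lambda^{-N-1}$. On the other hand,
Lemma~\ref{lowlem} and \eqref{Wbound} give
\[
c\lambda^{-1/2}\le C\mn u_{(-N)}\mn{v(0)}_{(N)}
\le C\lambda^N\mn u_{(-N)}.
\]
Inserting these bounds in \eqref{solvest}, we find a constant $C_1\ge1$,
independent of $j$ and $\lambda$, such that
\[
1\le C_1\mu^{C_1}\lambda^{-1/2}
+C_1\mu^{C_1}\lambda^{N+\nu+1/2}e^{-\Lambda}
\qquad\text{when }\lambda\ge C_1\mu^{C_1}.
\]
Now choose $\lambda=(2C_1\mu^{C_1})^2$. The first term on the right
equals $1/2$. The second is a moderate quantity times $e^{-\Lambda}$,
and tends to $0$ as $j\to\infty$ because $\Lambda/\log\mu\to\infty$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Pass to a subsequence which satisfies \eqref{length} and converges to
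$\Gamma$. We first reduce to $m=1$, multiplying $P$ by an elliptic
operator with principal symbol $a=|\xi|^{1-m}$. This preserves
microlocal solvability. On $\Sigma$ it replaces $H_p$ by $aH_p$ and
$p_s$ by $ap_s+O(|H_p|)$. Thus $V|_\Sigma$ is unchanged, $\kappa_j$
changes by a bounded factor, and the integrals in \eqref{cond2} change
by $O(1)$. The sections $L_j$ remain grazing, since reparametrizing the
flow changes its differential on $T\Sigma$ only by multiples of
$H_p\in L_j$. So \eqref{cond0} and \eqref{cond2} still hold.

Parametrize $\Gamma_j$ as an integral curve of $H_p$.
Proposition~\ref{linprop} gives \eqref{flow} with
$\mu_j=C\kappa_j^{-5}$. Since $dt=ds/|H_p|$ and
$\log\mu_j\le C|\log\kappa_j|$ for large $j$, condition \eqref{cond2}
gives \eqref{damp}. The theorem now follows from Theorem~\ref{genthm}
with $K=\Gamma$.
\end{proof}

\end{document}
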